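\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\ch{\operatorname{ch}}
\def\Ind{\operatorname{Ind}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\Op{\operatorname{Op}}
\def\sig{\operatorname{sig}}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\LL{\mathbb L}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\sL{\mathsf L}
\def\hG{\widehat G}
\def\ep{\varepsilon}
\def\pa{\partial}

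\begin{document}

\title[Twisted higher signatures for non-Riemannian foliations]{The Twisted Higher Harmonic Signature for Non-Riemannian Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benameur and Heitsch proved that the twisted higher harmonic signature of a Riemannian foliation is a leafwise homotopy invariant, provided the harmonic projections are transversely smooth. We extend this to foliations with Hausdorff groupoid, and replace smoothness by a continuity condition which is itself homotopy invariant. With no condition on the harmonic forms, we prove the invariance of the corresponding characteristic classes in Haefliger cohomology.
\end{abstract}

\maketitle

\section{Introduction}

We show that the twisted higher harmonic signature is a leafwise homotopy invariant of foliations which need not be Riemannian. Let $F$ be an oriented foliation of dimension $2\ell$ of a closed manifold $M$. Let $E$ be a leafwise flat complex bundle with a parallel non-degenerate Hermitian form, possibly indefinite. The $E$-valued $L^2$ harmonic $\ell$-forms on the covers of the leaves split into a positive and a negative part. Benameur and Heitsch \cite{BH11} defined $\sigma(F,E)$ as the difference of the Chern-Connes characters of these parts, in the Haefliger cohomology $H^*_c(M/F)$. They proved its invariance when $F$ is Riemannian and the harmonic projections of both foliations are transversely smooth. They also conjectured that the Riemannian assumption is unnecessary.

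Our standing assumption is that the homotopy groupoid, or the holonomy groupoid, is Hausdorff. This holds for Riemannian foliations, for transversely analytic foliations and for all foliated bundles.

The notion of transverse smoothness in \cite{BH11} has to be modified when $F$ is not Riemannian, since even compactly supported kernels may fail to satisfy it. We require instead that the transverse derivatives of a kernel remain bounded operators after multiplication by the jets of the holonomy. Norm limits of such kernels are called \emph{transversely continuous}. They include all of Connes' $C^*$-algebra. For Riemannian foliations, they include the transversely smooth operators of \cite{BH11}, and more generally all norm continuous invariant families of smoothing operators.

To define $\sigma(F,E)$ we need only a \emph{continuous model}: a transversely continuous projection whose range is a space of closed forms representing the reduced $L^2$ cohomology in degree $\ell$. The harmonic projection is a model whenever it is transversely continuous. The main result is as follows.

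\medskip\noindent
{\bf Theorem \ref{main}.} {\em Let $f:(M,F)\to(M',F')$ be an oriented leafwise homotopy equivalence between $2\ell$ dimensional foliations of closed manifolds, with Hausdorff groupoids. Let $E'$ be a leafwise flat Hermitian bundle, possibly indefinite, and set $E=f^*E'$. If $(F',E')$ has a continuous model, then so does $(F,E)$, and for all choices of models, metrics and splittings,
$$\sigma(F,E)=f^*\sigma(F',E')\quad\text{in }H^*_c(M/F).$$}

This contains the main theorem of \cite{BH11}. Even for Riemannian foliations it is stronger, as it asks for continuity rather than smoothness, and on one side only.

The applications in \cite{BH11} to the Novikov conjecture use a conjectured formula for $\sigma(F,E)$ in characteristic classes. Benameur, Heitsch and Wahl \cite{BHW} later showed that this formula fails in general. We prove the invariance of the characteristic classes directly, with no hypothesis on the harmonic forms. Write $E=E^+\oplus E^-$ for a splitting into definite sub-bundles. Let $\mathfrak R(F)\subset H^*(M;\C)$ be the algebra generated by the Chern classes of $E^+$ and $E^-$, for all leafwise flat Hermitian bundles $E$.

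\medskip\noindent
{\bf Theorem \ref{top}.} {\em Let $f:(M,F)\to(M',F')$ be an oriented leafwise homotopy equivalence between foliations of any dimension of closed manifolds, with Hausdorff groupoids. For every $x\in\mathfrak R(F')$,
$$\int_F\LL(TF)\,f^*x=f^*\int_{F'}\LL(TF')\,x\quad\text{in }H^*_c(M/F),$$
and the two sides agree on every closed holonomy invariant current, of any order.}

\medskip

We also prove the conjectured formula in two cases (Theorem \ref{equal}). One is that of a spectral gap in degree $\ell$. The other includes every Riemannian foliation with a globally flat $E$, and extends the cohomological formula of Azzali, Goette and Schick \cite{AGS} for families of coverings.

Here is how these results relate to earlier work. Indefinite flat bundles were brought to the Novikov conjecture by Lusztig \cite{Lu} and Gromov \cite{Gr}, and the conjecture for foliations is due to Baum and Connes \cite{BC}. The homotopy invariance of the $C^*$-algebraic index of the leafwise signature operator is due to Kaminker and Miller \cite{KM} and Hilsum and Skandalis \cite{HS}; see also \cite{BR}. Connes \cite{C86} extended the transverse fundamental class to the $K$-theory of the foliation $C^*$-algebra, and Benameur and Heitsch \cite{BH10} gave such a pairing for closed Haefliger currents. For definite $E$, the assertion about currents in Theorem \ref{top} can also be deduced from \cite{HS} and \cite{BH10}. These pairings do not give Theorem \ref{main}, because the harmonic projection usually lies outside the foliation $C^*$-algebra. They also produce numbers rather than Haefliger classes.

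Our main tool is a Chern-Connes character, with values in Haefliger cohomology, on the $K$-theory of the algebra of all transversely continuous operators (Theorem \ref{chern}). We pass to the bundle of complex transverse flags, where every jet of the holonomy is triangular. The off-diagonal terms do not affect spectra, an idea taken from \cite{C86}. The diagonal terms are handled by Bost's Oka principle \cite{Bo}, of which we give a short proof in the Fr\'echet form we need. The character is then recovered on $M/F$ by integration over the flags.

Two limitations remain. We do not know whether Theorem \ref{top} holds for non-Hausdorff groupoids, where the trace of a compactly supported kernel need not be continuous. And we do not define $\sigma(F,E)$ when there is no continuous model.

The paper is arranged as follows. Section 2 fixes notation. Sections 3, 4 and 5 construct the Chern-Connes character. Section 6 defines $\sigma(F,E)$ and compares it with \cite{BH11}. Section 7 treats leafwise maps, and Section 8 proves the main theorem. Section 9 concerns the signature operator, and Section 10 draws consequences for the Novikov conjecture.

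\section{Notation and review}

Let $M$ be a closed manifold with an oriented foliation $F$ of dimension $p\geq1$ and codimension $q$. Let $\cG$ be either the homotopy groupoid or the holonomy groupoid of $F$, and assume that it is Hausdorff. The harmonic signature will depend on this choice.

Fix a complete transversal $T$, immersed in $M$. Let $G$ be the \'etale groupoid of arrows from $T$ to $T$, and $Z$ the manifold of arrows starting on $T$. The fiber $Z_x=s^{-1}(x)$ covers the leaf through $x$. The groupoid $G$ acts freely and properly on $Z$, with quotient map $r:Z\to M$.

Let $I\subset\cA^*_c(T)$ be the space of forms $r_*u-s_*u$ with $u\in\cA^*_c(G)$. As in \cite{BH11}, let $\overline I$ consist of the forms $\omega$ such that $\omega$ and $d\omega$ are uniform limits of elements of $I$. The Haefliger cohomology $H^*_c(M/F)$ is the cohomology of $\cA^*_c(T)/\overline I$, with complex coefficients. Using the $C^\infty$ closure of $I$ instead gives a finer group $H^*_{c,\infty}(M/F)$. It maps to $H^*_c(M/F)$, and every closed holonomy invariant current defines a functional on it. Integration over the leaves, $\int_F$, maps $H^*(M;\C)$ to both groups.

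A \emph{leafwise flat Hermitian bundle} is a leafwise flat complex bundle $E$ with a parallel non-degenerate Hermitian form $\{\cdot,\cdot\}$. A splitting $E=E^+\oplus E^-$ determines a positive metric, which need not be parallel.

Suppose that $p=2\ell$, and choose a metric on $M$. On the $E$-valued $L^2$ forms on $Z_x$ we have the twisted differential $d$, the self-adjoint operator $D=d+d^*$, and $\Delta=D^2$. By \cite[\S4]{BH11}, there is a self-adjoint involution $\tau$ with
$$d^*=-\tau d\tau,\qquad Q(\alpha,\beta):=\langle\alpha,\tau\beta\rangle=c\int_{Z_x}\{\alpha\wedge\beta\},$$
where the constant $c$ depends only on the degrees. Let $P$ be the projection onto the harmonic $\ell$-forms, and $\pi_\pm=\frac12(1\pm\tau)P$. Since $\tau\,\overline{\Im d}=\overline{\Im d^*}$ is orthogonal to the closed forms,
\begin{equation}\label{QP}
Q(\alpha,\beta)=Q(P\alpha,P\beta)\quad\text{for closed $\ell$-forms }\alpha,\beta.
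\end{equation}

Operators will be $G$-invariant families indexed by $x\in T$, and all bounds are uniform in $x$. We write $\cH^k$ for the Sobolev spaces of $Z_x$, and $\cH^\infty$ for their intersection. Connes' algebra $\cK_Z$ is the norm closure of the operators whose kernels are smooth and compactly supported modulo $G$. If $\widehat\psi\in C^\infty_c(\R)$, then $\psi(D)$ has such a kernel \cite{Roe}. So $\phi(D)\in\cK_Z$ for all $\phi\in C_0(\R)$. The index of $D$ is the class of its graph projection,
\begin{equation}\label{graph}
\Ind D=\Big[\frac12\Big(1+\frac{\tau(1-D^2)+2D}{1+D^2}\Big)\Big]-\Big[\frac{1-\tau}2\Big]\in K_0(\cK_Z).
\end{equation}

We use the following index theorem. Here $\ch_a$ is the Chern-Connes character of \cite{BH04}, which is given by the Chern-Weil formula for the trace $\int_F\tr$ and any transverse connection. The class $\cL$ is $\prod_jx_j/\tanh(x_j/2)$. Its homogeneous components are non-zero multiples of those of the Hirzebruch class $\LL$.

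\begin{theorem}\label{index}
The class $\Ind D$ comes from a class $\Ind_aD$ in $K_0$ of the algebra of compactly supported smooth kernels, and
$$\ch_a(\Ind_aD)=\int_F\cL(TF)(\ch E^+-\ch E^-)\quad\text{in }H^*_c(M/F).$$
The two sides also agree on every closed holonomy invariant current.
\end{theorem}

The first statement is from \cite{BH04}; see \cite[\S10]{BH11} for the homotopy groupoid. For the second, see \cite[III.7.$\gamma$]{C94} and \cite{GL}. Other conventions multiply each degree by a non-zero universal constant, which does not affect any invariance statement.

\section{Transversely smooth kernels}

Let $\varpi:Y\to T$ be the bundle of complete flags in the complexified tangent bundle of $T$. Its fibers are compact complex manifolds of dimension $N=q(q-1)/2$. The groupoid $G$ acts on $Y$, and $\hG=G\ltimes Y$ is a Hausdorff \'etale groupoid. Unless otherwise stated, vector fields on $Y$ are lifted to $\hG$ by $r$.

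The successive quotients of the tautological flag are equivariant line bundles $\sL_1,\dots,\sL_q$. Give them Hermitian metrics, and let $e^{\mu_i(\gamma)}$ be the norm of the action of $\gamma\in\hG$ on $\sL_i$. Then $\mu=(\mu_1,\dots,\mu_q):\hG\to\R^q$ is a homomorphism.

Let $\cV$ be the smallest class of equivariant bundles on $Y$ which contains the $\sL_i$ and $TY\otimes\C$, and is closed under direct sums, tensor products, duals, conjugates and the jet functors $J^k$. A \emph{weight} is a function
$$w(\gamma)=\langle\xi(r\gamma),\gamma\cdot\eta(s\gamma)\rangle$$
on $\hG$, where $\eta$ and $\xi$ are smooth sections of some $W\in\cV$ and of its dual. Let $\cW$ be the set of weights.

\begin{lemma}\label{weights}
\begin{enumerate}
\item $\cW$ is an algebra. It contains $r^*C^\infty(Y)$, $s^*C^\infty(Y)$ and the $e^{\langle\lambda,\mu\rangle}$, $\lambda\in2\Z^q$. It is stable under vector fields and under $w\mapsto\overline{w(\gamma^{-1})}$.
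\item For $w\in\cW$, $w(\gamma_1\gamma_2)$ is a finite sum $\sum w'_i(\gamma_1)w''_i(\gamma_2)$ with $w_i',w_i''\in\cW$.
\item The lift of a vector field by $s$ is a $\cW$-linear combination of lifts by $r$, and conversely.
\item Every $W\in\cV$ has a complete flag of invariant sub-bundles such that, for suitable metrics, $\gamma$ acts on each quotient with norm $e^{\langle\lambda,\mu(\gamma)\rangle}$ for some $\lambda\in\Z^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use the operations defining $\cV$. In particular, $e^{2\mu_i}$ is a coefficient of $\sL_i\otimes\overline{\sL}_i$, and a derivative of a coefficient of $W$ is a coefficient of $J^1W$. For (2) and (3), write the identity of $W$, or of $TY$, as a finite sum $\sum\eta_i\otimes\xi_i$.

For (4), the quotient of $TY\otimes\C$ by the vertical bundle has the tautological flag. The complexified vertical bundle has a flag whose quotients are the $\sL_i^*\otimes\sL_j$, $i<j$, and their conjugates. The property is preserved by the linear operations and by symmetric powers. It is preserved by $J^k$, since $J^kW$ is filtered with quotients $S^jT^*Y\otimes W$.
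\end{proof}

Let $\cR$ be the algebra of smoothing operators on the torus $\T^p$, and $\Lambda=(1+\Delta_{\T^p})^{1/2}$. Write $|\cdot|$ for the Hilbert-Schmidt norm. A \emph{kernel} is a continuous map $b:\hG\to\cR$. For $y\in Y$, let $\Op_y(b)$ be the matrix $b(\gamma\eta^{-1})$, acting on $\ell^2(s^{-1}(y))\otimes L^2(\T^p)$. Set $\|b\|=\sup_y\|\Op_y(b)\|$. The product $ab$ is convolution, and $w\cdot a$ is the pointwise product.

Call $b$ \emph{regular} if $\|b\|<\infty$ and the column and row series
$$\sum_{s\gamma=y}|b(\gamma)|^2,\qquad\sum_{r\gamma=y}|b(\gamma)|^2$$
converge uniformly. This means that their tails outside large compact subsets of $\hG$ are small, uniformly in $y$.

\begin{definition}
For $K\subset T$ compact, $\cS_K$ is the space of smooth kernels $a$, supported on the arrows with both ends over $K$, such that
$$\Lambda^m\,(w\cdot X_1\cdots X_ka)\,\Lambda^m$$
is regular for all $m,k\geq0$, all $w\in\cW$ and all vector fields $X_i$ on $Y$. The norms of these kernels define its topology.
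\end{definition}

For $z\in\C^q$, set $\alpha_za=e^{\langle z,\mu\rangle}\cdot a$.

\begin{lemma}\label{algebra}
$\cS_K$ is a complete $*$-algebra, stable under weights and vector fields. The $\alpha_z$ are automorphisms of $\cS_K$, and $z\mapsto\alpha_za$ is holomorphic.
\end{lemma}

\begin{proof}
Stability under weights, vector fields and the involution follows from Lemma \ref{weights}. As $\Lambda^{-p}$ is Hilbert-Schmidt, the two series of a kernel $b$ are bounded by a constant times $\|\Lambda^pb\Lambda^p\|^2$. So regularity passes to limits, and $\cS_K$ is complete.

A product $b_1b_2$ of regular kernels is regular. Indeed, the series defining it converges uniformly by Cauchy-Schwarz. If $b_2$ has compact support, the columns of $b_1b_2$ are finite sums of translates of columns of $b_1$. In general, the columns of $b_2$ are uniform $\ell^2$ limits of those of compactly supported kernels, and $b_1$ acts boundedly on columns. For the rows, take adjoints.

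For $a,b\in\cS_K$, Lemma \ref{weights} and termwise differentiation give
$$w\cdot(ab)=\sum_i(w'_i\cdot a)(w''_i\cdot b),\qquad X(ab)=(Xa)b+\sum_j(w_j\cdot a)(X_jb).$$
So $ab\in\cS_K$, once termwise differentiation is justified. Locally, $ab$ has the form $r_*u(y)=\sum_{r\eta=y}u(\eta)$, and the series for $u$ and $Xu$ converge absolutely and uniformly. Consider an integral curve $[0,1]\to Y$ of $X$. Since $\hG$ is Hausdorff, its maximal lifts are disjoint arcs. An arc which cannot be continued leaves every compact set, so $u$ tends to zero along it. Hence on each arc, $u$ extended by zero is a primitive of $Xu$ extended by zero. Summing over the arcs gives $Xr_*u=r_*Xu$.

Finally, $X\alpha_za=\alpha_z(Xa+\langle z,X\mu\rangle\cdot a)$, and $X\mu_i\in\cW$. For $t\in\R^q$, the operator $\Op_y(\alpha_{it}b)$ is conjugate to $\Op_y(b)$ by the unitary $e^{i\langle t,\mu\rangle}$. By the three lines theorem,
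$$\|\alpha_zb\|\leq\max_\lambda\|\alpha_\lambda b\|,$$
where $\lambda\in2\Z^q$ runs over the vertices of a cube containing $\Re z$. The same inequality holds pointwise, which controls the two series. So $\alpha_za\in\cS_K$, with locally bounded seminorms. Cauchy's estimates give holomorphy.
\end{proof}

We now describe the topology by algebra norms. Let $V=J^k\otimes W$, where $J^k$ is the bundle of $k$-jets of functions and $W\in\cV$. Define
$$\rho_V(a)(\gamma)\in\operatorname{Hom}(V_{s\gamma},V_{r\gamma})\otimes\cR$$
to be the action of $\gamma$, followed by multiplication by the $k$-jet of $a$ at $\gamma$, viewed as a jet at $r\gamma$. By termwise differentiation, $\rho_V(ab)=\rho_V(a)\rho_V(b)$. The entries of $\rho_V(a)$ are sums of kernels $w\cdot X_1\cdots X_ja$, and every such kernel is an entry of some $\rho_V(a)$. Set
$$\|a\|_{V,m,R}=\sup_{z\in\Omega_R}\|\Lambda^m\rho_V(\alpha_za)\Lambda^m\|,\qquad \Omega_R=\{|\Re z_i|\leq R,\ |\Im z_i|\leq1\}.$$
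Countably many of these submultiplicative norms define the topology of $\cS_K$.

\begin{lemma}\label{norms}
Fix $V,m,R$.
\begin{enumerate}
\item For $t\in\R^q$, the norm of $\alpha_{it}$ for $\|\cdot\|_{V,m,R}$ is polynomially bounded in $t$.
\item There is an $R'$ with the following property. Let $\|\cdot\|_*$ be an algebra norm on a subalgebra of $\cS_K$, dominating $\sup_{z\in\Omega_{R'}}\|\alpha_z(\cdot)\|$. Let $A$ be the completion for $\|\cdot\|_*$, and $B$ the completion for $\max(\|\cdot\|_*,\|\cdot\|_{V,m,R})$. Then $M_n(B)\to M_n(A)$ preserves spectral radii.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The kernel $e^{-\langle z,\mu\rangle}\rho_V(\alpha_za)$ is a polynomial in $z$ of degree at most $k$. Use Lagrange interpolation in each $\Im z_i$, with nodes in $[-1,1]$, and recall that the factors $e^{i\langle t,\mu\rangle}$ act by unitary conjugation.

(2) Choose a flag in $V$ as in Lemma \ref{weights}(4), refining the filtration by order of vanishing. A jet preserves this flag and acts on the quotients by its value. So for $b\in M_n(B)$ we have $\rho_V(\alpha_zb)=b'+b''$, with $b'$ diagonal and $b''$ strictly triangular. The diagonal entries are unitarily equivalent to the $\alpha_{z+\lambda}b$, for finitely many $\lambda$. If $R'$ is large, then $\|b'^{\,i}\|\leq C\|b^i\|_*$ for $i\geq1$ and $z\in\Omega_R$.

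Let $v$ be the rank of $V$. In the expansion of $(b'+b'')^j$, only words with fewer than $v$ letters $b''$ survive. So if $\varrho$ exceeds the spectral radius of $b$ in $A$, then $\|\rho_V(\alpha_zb^j)\|\leq C'j^v\varrho^j$. Finally,
$$\|b^{j+2}\|_{V,m,R}\leq\|b\|^2_{V,m,R}\sup_{z\in\Omega_R}\|\rho_V(\alpha_zb^j)\|.$$
So the spectral radius of $b$ in $B$ is at most $\varrho$. The opposite inequality is clear.
\end{proof}

\section{An Oka principle}

\begin{theorem}\label{oka}
Let $\cB$ be a closed subalgebra of $\cS_K$, stable under all the $\alpha_z$. Let $A_0$ be its completion in the norm $\|\cdot\|$. Then $K_0(\cB)\to K_0(A_0)$ is an isomorphism.
\end{theorem}

The following lemma replaces the theorem of \cite{Bo}. Its first step, perturbing a derivation so that it kills a given idempotent, is from \cite{C81}.

\begin{lemma}\label{entire}
Let $\vartheta_t$ be a strongly continuous one parameter group of automorphisms of a unital Banach algebra. Every idempotent is a limit of idempotents $e$ for which $t\mapsto\vartheta_te$ extends to an entire function.
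\end{lemma}

\begin{proof}
Let $\delta$ be the generator. Its domain is dense and stable under holomorphic functional calculus, so it suffices to approximate an idempotent $e$ in that domain. For $b=[e,\delta e]$ we have $\delta e=[e,b]$.

Let $\phi_\ep$ be the Gaussian probability density of width $\ep\leq1$, and set
$$\mathsf m_\ep x=\int\phi_\ep(t)\,\vartheta_tx\,dt,\qquad \mathsf n_\ep x=-\int\phi_\ep(t)\int_0^t\vartheta_sx\,ds\,dt.$$
Then $\mathsf m_\ep x$ is entire, $\delta\mathsf n_\ep=1-\mathsf m_\ep$, $\|\mathsf m_\ep\|\leq C$ and $\|\mathsf n_\ep\|\leq C\ep$. For small $\ep$, the map
$$x\mapsto b+(\mathsf n_\ep x)b-(\mathsf m_\ep x)(\mathsf n_\ep x)$$
is a contraction of the unit ball about $b$. Let $x$ be its fixed point, and set $g=1+\mathsf n_\ep x$ and $\tilde b=\mathsf m_\ep x$. The fixed point equation says that $\delta g+\tilde bg=gb$. So $\tilde e=geg^{-1}$ satisfies $\delta\tilde e=[\tilde e,\tilde b]$.

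Thus $\vartheta_t\tilde e$ solves a linear differential equation with the entire coefficient $\vartheta_t\tilde b$, and so it is entire. As $\ep\to0$, $g\to1$ and $\tilde e\to e$.
\end{proof}

Write $A^+$ for $A$ with a unit adjoined. Say that a morphism $B\to A$ of Banach algebras has \emph{property} (O) if the following holds. Every $C^1$ path $e_t$, $0\leq t\leq1$, of idempotents in $M_n(A^+)$ is a $C^1$ limit of images of $C^1$ paths of idempotents in $M_n(B^+)$. Moreover, if idempotent lifts $f_0,f_1$ of $e_0,e_1$ are given, these paths can be chosen with endpoints $f_0,f_1$.

Call a norm on $\cB$ \emph{admissible} if it is continuous and submultiplicative, and the $\alpha_{it}$ are polynomially bounded for it.

\begin{lemma}\label{steps}
Property {\rm(O)} holds in each of the following cases.
\begin{enumerate}
\item $B\to A$ has dense image, and each $M_n(B)\to M_n(A)$ preserves spectral radii.
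\item $A$ is the completion of $\cB$ for an admissible norm $\|\cdot\|_*$, and $B$ is the completion for $\sup_{|\zeta|\leq R}\|\vartheta_\zeta(\cdot)\|_*$. Here $R>0$, and $\vartheta_\zeta$ is multiplication by $e^{i\zeta\mu_j}$ for some $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Approximate $e_t$ by the image of a $C^1$ path $b_t$ in $M_n(B^+)$ with the same scalar part. After an affine correction, $b_t$ has the prescribed endpoints. The spectral radius of $b_t^2-b_t$ is small, so the spectrum of $b_t$ misses the line $\Re z=\frac12$. Take the Riesz idempotent of $b_t$ for the right half plane.

(2) The group $\vartheta_t$ is strongly continuous on $A$ and on $B$. An element of $B$ defines an $A$-valued holomorphic function on the disc. This function is determined by its values at real points, so $B\subset A$.

Shifting the contour shows that $\mathsf m_\ep$ is bounded from $A$ to $B$. If $x\in A$ is entire, then $\vartheta_\zeta\mathsf m_\ep x=\mathsf m_\ep\vartheta_\zeta x\to\vartheta_\zeta x$, uniformly for $|\zeta|\leq R$. So $\mathsf m_\ep x$ is Cauchy in $B$, and $x\in B$. In the same way, the entire elements of $C^1([0,1],A)$ lie in $C^1([0,1],B)$. Lemma \ref{entire} now gives (O) without prescribed endpoints.

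If endpoints are prescribed, apply Lemma \ref{entire} to the Banach algebra of $C^1$ paths in $M_n(A^+)$ whose endpoints lie in $M_n(B^+)$. Its norm includes the $B$-norms of the endpoints. We get a path $\tilde e_t$ in $M_n(B^+)$, close to $e_t$, with $\tilde e_i$ close to $f_i$ in $M_n(B^+)$ for $i=0,1$. The elements $h_i=f_i\tilde e_i+(1-f_i)(1-\tilde e_i)$ are close to $1$, and $h_i\tilde e_i=f_ih_i$. With $h_t=(1-t)h_0+th_1$, the path $h_t\tilde e_th_t^{-1}$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oka}]
We build an increasing sequence of admissible norms on $\cB$, starting with $\|\cdot\|$. Enumerate the norms $\|\cdot\|_{V,m,R}$, and treat each in turn as follows. First make $q$ steps as in Lemma \ref{steps}(2), one for each $j$, so that the current norm dominates $\sup_{z\in\Omega_{R'}}\|\alpha_z(\cdot)\|$. Then take its maximum with $\|\cdot\|_{V,m,R}$. By Lemma \ref{norms}, the new norm is admissible, and Lemma \ref{steps}(1) applies to this last step. We obtain Banach algebras $A_0\leftarrow A_1\leftarrow\cdots$ with inverse limit $\cB$, in which each map is contractive and has property (O).

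Given a $C^1$ path of idempotents over $A_0^+$, approximate it successively over $A_1^+,A_2^+,\dots$, with summable errors. The approximations converge in every $A_j^+$. Their limit is a path of idempotents over $\cB^+$, as close as we like to the original one. If the original endpoints lie over $\cB^+$, they can be kept fixed throughout.

Constant paths give surjectivity. For injectivity, take two idempotents over $\cB^+$ with the same class over $A_0^+$. After stabilization, they are joined by a $C^1$ path over $A_0^+$, hence by one over $\cB^+$. Solving $\dot u=[\dot e,e]u$, $u_0=1$, in each $A_j^+$ shows that they are conjugate over $\cB^+$.
\end{proof}

\section{Chern-Connes character for transversely continuous idempotents}

A kernel $a:G\to\cR$ is \emph{transversely smooth} if its pull-back to $\hG$ lies in some $\cS_K$. Pull-back preserves products and the norm $\|\cdot\|$. Let $\cC$ be the norm closure of the transversely smooth kernels. It is a $C^*$-algebra, and it contains the closure $\cC_0$ of $C^\infty_c(G,\cR)$, which is the stabilized reduced $C^*$-algebra of $G$.

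For an $\cR$-valued form $\omega$ on $G$ or $\hG$, let $\Tr\omega$ be the restriction of $\tr\omega$ to the units. Matrix traces are included in $\Tr$, and $\Tr$ is zero on an adjoined unit.

\begin{theorem}\label{chern}
There is a homomorphism $\ch:K_0(\cC)\to H^*_c(M/F)$ such that, for every transversely smooth idempotent $e$,
\begin{equation}\label{formula}
\ch[e]=\big[\Tr\big(e\exp(-(de)^2/2\pi i)\big)\big].
\end{equation}
On $K_0(\cC_0)$ it lifts to a homomorphism into $H^*_{c,\infty}(M/F)$, which is given by the same formula on compactly supported idempotents.
\end{theorem}

\begin{proof}
Let $\Omega_K$ be the space of $\cR$-valued forms $\omega$ on $\hG$ such that $\omega(X_1,\dots,X_j)\in\cS_K$ for all vector fields $X_i$ on $Y$. Multiply forms by convolution and exterior product. By Lemmas \ref{weights} and \ref{algebra}, $\Omega_K$ is a differential graded algebra. Forms on $Y$ act on it on the left through $r$ and on the right through $s$. We adjoin them as scalars, with $\Tr$ equal to zero on them.

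For a graded commutator we have
$$\Tr[\omega,\eta]=r_*u-s_*u,\qquad u(\gamma)=\tr\big(\omega(\gamma)\wedge\eta(\gamma^{-1})\big).$$
By regularity, both sums converge absolutely and uniformly, and the same holds for $du$. Cutting off $u$ and $du$ shows that $\Tr[\omega,\eta]$ lies in the space $\overline I$ of the groupoid $\hG$. So $\Tr$ is a graded trace into the Haefliger forms of $\hG$, and it commutes with $d$.

Fix a product $\sL$ of powers of the $\sL_i$ which is ample on the fibers of $\varpi$. Choose a connection on $\sL$, with curvature $\kappa$. The integral $n_0$ of $(-\kappa/2\pi i)^N$ over a fiber is non-zero. The action of $\hG$ identifies $r^*\sL$ with $s^*\sL$, and the two pulled back connections differ by a one form $\beta$. This form is additive under composition, vanishes on the units, and satisfies $d\beta=r^*\kappa-s^*\kappa$. Its components are weights: in local frames it is $w^{-1}dw$ plus the pulled back connection forms, where $w$ and $w^{-1}$ are coefficients of $\sL$ and $\sL^*$.

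For $t\in\R$, set $\pa_t\omega=d\omega+t\beta\wedge\omega$. This is a graded derivation of $\Omega_K$, and
$$\pa_t^2=[t\kappa,\cdot\,],\qquad\pa_t\kappa=0,\qquad\Tr\circ\,\pa_t=d\circ\Tr.$$
For an idempotent $e\in M_n(\cS_K^+)$, put $\theta_t=e(\pa_te)^2+t\,e\kappa e$. By the usual Chern-Weil argument (\cite[III.3]{C94}, \cite{BH04}), the Haefliger form $\Tr(e\exp(-\theta_t/2\pi i))$ is closed, and its class depends only on the $K$-theory class of $e$. The class does not depend on the connection on $\sL$, and it is a polynomial in $t$.

Integration over the fibers, $\varpi_*$, maps the Haefliger complex of $\hG$ to that of $G$. Define
$$\widehat\ch[e]=\frac1{n_0}\,\frac{d^N}{dt^N}\Big|_{t=0}\big[\varpi_*\Tr\big(e\exp(-\theta_t/2\pi i)\big)\big]\in H^*_c(M/F).$$
By Theorem \ref{oka}, this is a homomorphism on $K_0$ of the norm closure of $\cS_K$. These homomorphisms are compatible as $K$ grows, so they define one on $K_0$ of the norm closure of $\bigcup_K\cS_K$. Composing with the pull-back from $\cC$ gives $\ch$.

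To prove \eqref{formula}, suppose that $e$ is pulled back from $G$. The coefficient of $t^N$ is a sum of words in $e$, $de$, $\beta$ and $\kappa$, having exactly $N$ letters $\beta$ or $\kappa$. Only words of vertical degree $2N$ survive $\varpi_*$. The letters $e$ and $de$ have vertical degree zero, and $\beta$ is a one form. So in a surviving word all $N$ letters are $\kappa$.

The trace of such a word is a sum over tuples of arrows of $G$. In each term, a form pulled back from $T$ is multiplied by $N$ translates of $\kappa$. Each translate is a curvature form of $\sL$, so their product has the same integral over a fiber as $\kappa^N$. Thus we may delete the letters $-\kappa/2\pi i$ and multiply by $n_0$. This is immediate when the factors have compact support. In general, cut off each factor by a function in $C_c^\infty(G)$, and remove the cut-offs one at a time from left to right. Each limit is uniform, by regularity.

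In $\theta_t^{j+N}$ there are $\binom{j+N}N$ surviving words. Since $N!\binom{j+N}N/(j+N)!=1/j!$, we obtain \eqref{formula}.

For the last assertion, replace $\cS_K$ and $\Omega_K$ by the closures of their compactly supported elements. Theorem \ref{oka} still applies. Now $\Tr$ of a commutator lies in the $C^\infty$ closure of $I$, by continuity, so the whole argument works in $H^*_{c,\infty}(M/F)$.
\end{proof}

\section{The twisted higher harmonic signature}

Let $p=2\ell$. Cover $M$ by finitely many foliation charts $U_i\simeq B^p\times T_i$, where $B^p\subset\T^p$ is a ball and $T_i$ is a relatively compact open subset of $T$. Choose them so that $r:Z\to M$ has a section over $U_i$ whose composition with $s$ is the projection to $T_i$. The plaques of $Z_x$ over $U_i$ are then indexed by the $\gamma\in G$ with $s\gamma=x$ and $r\gamma\in T_i$.

Choose $\varphi_i\in C_c^\infty(U_i)$ with $\sum\varphi_i^2=1$, and unitary trivializations over $U_i$ of the $E$-valued forms tensored with half densities. Sending a form $\alpha$ to the restrictions of the $\varphi_i\alpha$ to the plaques defines isometries
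$$\Phi_x:L^2(Z_x;\wedge T^*Z_x\otimes E)\longrightarrow\ell^2(G_x)\otimes L^2(\T^p)^n,\qquad G_x=G\cap s^{-1}(x).$$
Both $\Phi$ and $\Phi^*$ are bounded on all Sobolev spaces. The map $A\mapsto\Phi A\Phi^*$ is a $*$-homomorphism, and it sends compactly supported smooth kernels into $M_n(C^\infty_c(G,\cR))$.

\begin{definition}
An invariant operator $A$ is \emph{transversely continuous} if $\Phi A\Phi^*\in M_n(\cC)$. These operators form a $C^*$-algebra $\cC_Z$, which contains $\cK_Z$.
\end{definition}

Theorem \ref{chern} gives $\ch:K_0(\cC_Z)\to H^*_c(M/F)$. The map $A\mapsto\Phi A\Phi^*$ carries the trace $\int_F\tr$ to $\Tr$, since $\sum\varphi_i^2=1$. So \eqref{formula} is the Chern-Weil formula for the transverse connection $\Phi^*d\,\Phi$, and $\ch$ agrees with $\ch_a$ on compactly supported classes.

\begin{lemma}\label{choices}
Every multiplier of $\cK_Z$, such as $\tau$, is a multiplier of $\cC_Z$. The algebra $\cC_Z$ and the map $\ch$ do not depend on $\Phi$ or on $T$.
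\end{lemma}

\begin{proof}
Fix a real even function $\psi$ with $\psi(0)=1$ and $\widehat\psi\in C_c^\infty(\R)$, and set $\psi_k=\psi(D/k)$. Any $A\in\cC_Z$ is a norm limit of smoothing operators $\Phi^*a\Phi$. So $\psi_kA\to A$ and $A\psi_k\to A$ in norm. This proves the first assertion.

If $\Phi_1$ is another choice, then $\Phi_1\psi_k\Phi^*$ has a compactly supported smooth kernel. Hence
$$\Phi_1A\Phi^*=\lim_k(\Phi_1\psi_k\Phi^*)(\Phi A\Phi^*)$$
is a matrix over $\cC$, and likewise so is $\Phi_1A\Phi_1^*$. For a projection $A$, the element $\Phi_1A\Phi^*$ is an equivalence between $\Phi A\Phi^*$ and $\Phi_1A\Phi_1^*$. The same argument applies to matrices over $\cC_Z^+$.

To compare two transversals, use their disjoint union. The constructions of Sections 3 to 5, for kernels supported over $K$, involve only a neighborhood of $K$.
\end{proof}

Suppose for the moment that $F$ is Riemannian, so $T$ has an invariant metric. For each compact $K\subset T$ there is an $\ep>0$ such that every arrow with both ends in $K$ extends to a bisection over the ball of radius $\ep$ about its source; see \cite{Wi} and \cite[\S4]{BH11}. For a kernel $a$ supported over $K$, these bisections identify the $\Op_x(a)$, for nearby $x$, with operators on one Hilbert space. So it makes sense to ask whether they are norm continuous, or norm smooth, in $x$.

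\begin{proposition}\label{riem}
Suppose that $F$ is Riemannian.
\begin{enumerate}
\item If $A$ is invariant and bounded from $\cH^{-1}$ to $\cH^1$, and $\Phi_xA_x\Phi_x^*$ is norm continuous in $x$, then $A\in\cC_Z$.
\item If an invariant operator $A$ is transversely smooth in the sense of \cite{BH11}, then $A\in\cC_Z$. If it is also an idempotent, then $\ch[A]$ is the character $\ch_a(A)$ defined there.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that $a$ is transversely smooth if all the $\Lambda^m\Op_x(a)\Lambda^m$ are norm smooth in $x$. The Levi-Civita connection gives invariant metrics and connections on $TY$ and the $\sL_i$. It therefore gives them on every $W\in\cV$, since connections split the jet bundles. So every weight has the form $w(\gamma\eta^{-1})=\langle\xi(\gamma),\xi'(\eta)\rangle$, with $\xi$ and $\xi'$ bounded over $K$, and multiplication by $w$ preserves regularity.

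The derivatives $X_1\cdots X_ka$ are $\cW$-linear combinations of components of the covariant derivatives $\nabla^ja$. When tensors are transported isometrically to $x$, the matrix of $\nabla^ja$ becomes $\nabla^j_x\Op_x(a)$, which is bounded. The row and column series converge uniformly, by norm continuity and compactness of $K$. This proves the claim.

(1) Let $a$ be the kernel of $\Phi A\Phi^*$. Since $\|\Lambda a\Lambda\|<\infty$, it is a norm limit of its compressions by finite rank spectral projections of $\Lambda$. Average such a compression over small geodesic balls in $G$, using a smooth radial density. This averages $\Op_x$ over small balls in $T$. The averages are norm smooth, and they converge in norm as the radius tends to zero.

(2) Let $\nabla^\nu$ and $\pa_\nu=[\nabla^\nu,\cdot\,]$ be as in \cite[\S3]{BH11}. For a vector field $X$ on $T$, the difference $X\Phi-\Phi\nabla^\nu_X$ is a leafwise differential operator of order one. Its coefficients have bounded derivatives of all orders, because the holonomy is isometric. By induction, each derivative of $\Phi_xA_x\Phi_x^*$ is a sum of iterated $\pa_\nu$ derivatives of $A$, composed on both sides with such operators. These are bounded between any two Sobolev spaces. So $e=\Phi A\Phi^*$ is transversely smooth.

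If $A$ is an idempotent, then $A\Phi^*d\,\Phi A$ is a connection on $A$ in the sense of \cite[\S5]{BH11}, with curvature $\Phi^*e(de)^2\Phi$. It is shown there that $\ch_a(A)$ may be computed with any connection. So it is given by \eqref{formula}.
\end{proof}

We return to an arbitrary foliation.

\begin{definition}
A \emph{continuous model} for $(F,E)$ is an orthogonal projection $e\in\cC_Z$ such that $\Im e_x$ consists of closed $\ell$-forms, and $P_x:\Im e_x\to\Im P_x$ is bijective with uniformly bounded inverse.
\end{definition}

By \eqref{QP}, $e\tau e=eP\tau Pe$. This operator is therefore self-adjoint and invertible in $e\,\cC_Ze$. Let $e_+$ and $e_-$ be its positive and negative spectral projections.

\begin{definition}
The twisted higher harmonic signature is $\sigma(F,E)=\ch[e_+]-\ch[e_-]$.
\end{definition}

Theorem \ref{main} will show that it is independent of $e$. If $P$ is transversely continuous, we may take $e=P$, and then $e_\pm=\pi_\pm$. By Proposition \ref{riem}, this recovers the definition of \cite{BH11}.

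\section{Leafwise maps}

Let $f:(M,F)\to(M',F')$ be a smooth leafwise homotopy equivalence which preserves the leafwise orientations, and let $E=f^*E'$. We continue to assume that $p=2\ell$. Primes denote objects on $M'$, and the metrics and splittings on the two sides are arbitrary.

The map $f$ is transversely a local diffeomorphism \cite[\S6]{BH11}, and it induces an equivalence of groupoids. So we may use $f|T$ as the transversal for $F'$. Then $G'=G$, and the isomorphism $f^*$ of Haefliger cohomologies is the identity. We work in the algebras $\cK_{Z\sqcup Z'}$ and $\cC_{Z\sqcup Z'}$.

Let $g$ be a leafwise homotopy inverse of $f$. Let $\gamma_x$ be the track of $x$ under a leafwise homotopy from the identity to $gf$. Define
$$\check f:Z_x\to Z'_x,\quad\gamma\mapsto f\circ\gamma,\qquad\qquad\check g:Z'_x\to Z_x,\quad\gamma'\mapsto(g\circ\gamma')\gamma_x.$$
These maps are $G$-equivariant, and the homotopy lifts to an equivariant one from the identity to $\check g\check f$. By compactness of $M$ and $M'$, all of them have bounded leafwise derivatives and are uniformly proper. Apply the Sobolev embedding theorem on unit balls. It shows that the pull-backs, and the homotopy operator of the Poincar\'e lemma, are bounded from $\cH^{k+p}$ to $\cH^k$ for $k\geq0$.

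To define $\check g^*$, identify $g^*E$ with $E'$ by parallel transport along a homotopy from $fg$ to the identity. Then $\check f^*\check g^*$ is chain homotopic to an automorphism of the flat bundle $E$. We absorb the inverse of that automorphism into $\check g^*$, so that $\check f^*\check g^*$ is chain homotopic to the identity.

With $\psi$ as in Lemma \ref{choices}, set
$$\Psi=\check f^*\psi(D'),\qquad\Psi^\dagger=\tau'\Psi^*\tau.$$
Here $\Psi^*$ is the Hilbert space adjoint. The operator $\Psi$ is a variant of the pull-back of \cite{HS}. Write $A\simeq B$ if $A-B=dy+yd$ on $\cH^\infty$, for some $y$ which preserves $\cH^\infty$ and is uniformly bounded on $L^2$.

\begin{lemma}\label{pull}
The operators $\Psi$ and $\Psi^\dagger$ are chain maps with compactly supported smooth kernels. They satisfy
$$\Psi^\dagger\Psi=\psi(D')^2,\qquad\Psi^\dagger\Psi\simeq1,\qquad\Psi\Psi^\dagger\simeq1.$$
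\end{lemma}

\begin{proof}
The kernel of $\Psi$ is the pull-back of that of $\psi(D')$ in the first variable. Both factors of $\Psi$ commute with $d$. Since $d^*=-\tau d\tau$, so does $\Psi^\dagger$.

The map $\check f$ is proper and of degree one on each fiber. So $Q(\check f^*\alpha,\check f^*\beta)=Q'(\alpha,\beta)$ for compactly supported smooth forms. Hence $\Psi^*\tau\Psi=\tau'\psi(D')^2$, which is the first identity.

With $\phi(t)=(1-\psi(t))/t^2$, the operator $y=d^*\phi(D)$ is bounded on every Sobolev space, and $1-\psi(D)=dy+yd$. So $\psi(D)\simeq1$ and $\psi(D')^2\simeq1$.

Now set $\Psi_1=\check g^*\psi(D)$. Then
$$\Psi\Psi_1\simeq\check f^*\check g^*\psi(D)\simeq\psi(D)\simeq1.$$
The first two homotopies are bounded on $L^2$ because they have the smoothing factor $\psi(D)$ on the right. Finally, $\Psi\Psi^\dagger\simeq\Psi\Psi^\dagger\Psi\Psi_1\simeq\Psi\Psi_1\simeq1$.
\end{proof}

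\section{Leafwise homotopy invariance of the twisted higher harmonic signature}

\begin{theorem}\label{main}
Let $f:(M,F)\to(M',F')$ be an oriented leafwise homotopy equivalence between $2\ell$ dimensional foliations of closed manifolds, with Hausdorff groupoids. Let $E'$ be a leafwise flat Hermitian bundle, possibly indefinite, and set $E=f^*E'$. If $(F',E')$ has a continuous model, then so does $(F,E)$, and for all choices of models, metrics and splittings,
$$\sigma(F,E)=f^*\sigma(F',E')\quad\text{in }H^*_c(M/F).$$
\end{theorem}

\begin{proof}
The operators $\Psi$ and $\Psi^\dagger$ preserve the closed forms and the closure of the exact forms. By Lemma \ref{pull}, $P\Psi P':\Im P'\to\Im P$ is invertible, with bounded inverse $P'\Psi^\dagger P$. For closed $\ell$-forms $\alpha,\beta$, the same lemma and \eqref{QP} give
\begin{equation}\label{isom}
Q(\Psi\alpha,\Psi\beta)=Q'(\alpha,\psi(D')^2\beta)=Q'(\alpha,\beta).
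\end{equation}

Let $e'$ be a model for $(F',E')$. The operator $P\Psi e'=(P\Psi P')P'e'$ maps $\Im e'$ onto $\Im P$, with bounded inverse. So $\Psi e'$ is bounded below on $\Im e'$. Its range projection
$$\Psi e'(e'\Psi^*\Psi e')^{-1}e'\Psi^*$$
therefore lies in $\cC_Z$, and it is a model for $(F,E)$.

Now let $e$ be any model for $(F,E)$. Set $h=e\tau e$, $h'=e'\tau'e'$ and
$$U=h^{-1}e\tau\Psi e'\in\cC_{Z\sqcup Z'}.$$
Given $\alpha\in\Im e'$, let $\beta\in\Im e$ be the unique element with $P\beta=P\Psi\alpha$. By \eqref{QP}, $e\tau\Psi\alpha=e\tau\beta=h\beta$, so $U\alpha=\beta$. Thus $U:\Im e'\to\Im e$ is invertible, with bounded inverse. By \eqref{QP} and \eqref{isom}, $U^*hU=h'$.

The polar decomposition $U=u|U|$ takes place in $\cC_{Z\sqcup Z'}$, with $u^*u=e'$ and $uu^*=e$. The path $|U|^t(u^*hu)|U|^t$, $0\leq t\leq1$, consists of invertible self-adjoint elements of $e'\cC_{Z'}e'$. It joins $u^*hu$ to $h'$. So $[e_\pm]=[e'_\pm]$ in $K_0(\cC)$, and Theorem \ref{chern} finishes the proof.
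\end{proof}

Taking $f$ to be the identity shows that $\sigma(F,E)$ does not depend on the model, the metric or the splitting. The argument also applies to the twisted higher Betti classes of \cite{BH11}.

\begin{corollary}
With $f$ and $E$ as above, suppose that the harmonic projections $P_j$ and $P_j'$ in degree $j$ are transversely continuous. Then $\ch[P_j]=f^*\ch[P'_j]$.
\end{corollary}

\begin{proof}
The elements $P_j\Psi P'_j$ and $P'_j\Psi^\dagger P_j$ of $\cC_{Z\sqcup Z'}$ are mutually inverse.
\end{proof}

\section{The twisted leafwise signature operator}

\begin{theorem}\label{top}
Let $f:(M,F)\to(M',F')$ be an oriented leafwise homotopy equivalence between foliations of any dimension of closed manifolds, with Hausdorff groupoids. For every $x\in\mathfrak R(F')$,
$$\int_F\LL(TF)\,f^*x=f^*\int_{F'}\LL(TF')\,x\quad\text{in }H^*_c(M/F),$$
and the two sides agree on every closed holonomy invariant current, of any order.
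\end{theorem}

We need the homotopy invariance of the index for indefinite $E$. We prove it, up to torsion, by the method of Higson and Roe \cite{HR}.

Let $p=2\ell$, and let $\cA$ be $\cK_Z$ or $\cC_Z$. Let $S$ be a self-adjoint multiplier of $\cA$ such that $D+S$ and $D-S$ have uniformly bounded inverses. The resolvents of $D\pm S$ lie in $\cA$, by a Neumann series for large imaginary parameter and then by functional calculus. Writing $\chi$ for the characteristic function of $(0,\infty)$, we have
$$\chi(D\pm S)-\chi(D+\tau)=\frac1{2\pi}\int_\R\big((D\pm S+it)^{-1}-(D+\tau+it)^{-1}\big)\,dt.$$
The integral converges in $\cA$, and is norm continuous in $S$. So we may define
$$\sig(S)=[\chi(D+S)]-[\chi(D-S)]\in K_0(\cA).$$
This class is additive, is constant on norm continuous paths, and satisfies $\sig(-S)=-\sig(S)$.

We claim that $\sig(\tau)=\Ind D$. For a bounded odd real function $\phi$, let $u(\phi)$ be the involution $\tau\cos\phi(D)+\sin\phi(D)$. For $\phi=\arctan$, the signs of $D+\tau$ and $D-\tau$ are $u(\phi)$ and $-u(-\phi)$. Conjugation by the unitary multiplier $e^{\tau\phi(D)/2}$ carries this pair to $u(2\phi)$ and $-\tau$. That is the pair in \eqref{graph}.

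\begin{proposition}\label{indinv}
In the setting of Section 7, $2\Ind D=2\Ind D'$ in $K_0(\cC_0)$.
\end{proposition}

\begin{proof}
Work on $Z\sqcup Z'$, and write $d$ and $D$ for the direct sum operators. For $0\leq\theta\leq\pi$, set
$$R_\theta=\begin{pmatrix}\cos\theta&\sin\theta\,\Psi\\ \sin\theta\,\Psi^\dagger&-\cos\theta\end{pmatrix},\qquad S_\theta=R_\theta\begin{pmatrix}\tau&0\\0&\tau'\end{pmatrix}.$$
The $S_\theta$ are self-adjoint multipliers of $\cK_{Z\sqcup Z'}$. We have $S_\pi=-S_0$ and $\sig(S_0)=\Ind D-\Ind D'$. So it suffices to show that the $D\pm S_\theta$ are uniformly invertible.

The operator $R=R_\theta$ is a chain map. By Lemma \ref{pull}, $R^2=1-dy-yd$ with $y$ bounded. On $\cH^\infty\oplus\cH^\infty$, set
$$\pa=\begin{pmatrix}d&R\\0&-d\end{pmatrix},\qquad k=\begin{pmatrix}y&0\\R&-y\end{pmatrix}.$$
Then $\pa^2=0$ and
$$\pa k+k\pa=\begin{pmatrix}1&yR-Ry\\0&1\end{pmatrix}.$$
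The right side commutes with $\pa$ and has a bounded inverse. Multiplying $k$ by that inverse gives a bounded $k_1$ with $\pa k_1+k_1\pa=1$. Hence
$$\|\xi\|^2\leq\|k_1\|\,\|\xi\|\,(\|\pa\xi\|+\|\pa^*\xi\|).$$
As $\pa\xi$ is orthogonal to $\pa^*\xi$, the operator $\pa+\pa^*$ is uniformly bounded below on $\cH^\infty\oplus\cH^\infty$.

Conjugating the second summand by $\tau\oplus\tau'$ turns $\pa+\pa^*$ into $\left(\begin{smallmatrix}D&S_\theta\\S_\theta&D\end{smallmatrix}\right)$. This is unitarily equivalent to $(D+S_\theta)\oplus(D-S_\theta)$. These operators are self-adjoint with core $\cH^\infty$, so they are uniformly invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
First let $x=\ch E'^+-\ch E'^-$, and replace $\LL$ by $\cL$. For $p$ even, Proposition \ref{indinv} and Theorem \ref{chern} give $\ch(\Ind D)=\ch(\Ind D')$ in $H^*_{c,\infty}(M/F)$. Theorem \ref{index} then gives both assertions.

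For $p$ odd, consider $M\times S^1\times S^1$, foliated by the products of the leaves with the first circle. Tensor $E$ with the Poincar\'e line bundle on $S^1\times S^1$, which is flat and unitary along that circle. Apply the even case, and integrate over the second circle.

It remains to pass to all of $\mathfrak R(F')$. Let $\mathfrak R_0$ be the linear span of the classes $\ch E'^+-\ch E'^-$. It is an algebra, since we may take tensor products. The exterior powers of $E'$ are leafwise flat Hermitian bundles, and in $K$-theory
$$\sum_kt^k\big([(\wedge^kE')^+]-[(\wedge^kE')^-]\big)=\lambda_t(E'^+)\,\lambda_{-t}(E'^-).$$
Taking the logarithmic derivative, as in the definition of the Adams operations, shows that
$$\sum_jk^j\big(\ch_jE'^++(-1)^k\ch_jE'^-\big)\in\mathfrak R_0\qquad\text{for all }k\geq1.$$
Vandermonde's determinant, applied to odd and to even $k$, gives $\ch_jE'^\pm\in\mathfrak R_0$. So $\mathfrak R_0=\mathfrak R(F')$, and this algebra is graded. For homogeneous $x$, the equality for $\cL$ holds in each degree separately, so it holds for $\LL$.
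\end{proof}

The harmonic signature and the index differ in general \cite{BHW}. In the following cases they agree.

\begin{theorem}\label{equal}
Let $p=2\ell$, and suppose that one of the following holds.
\begin{enumerate}
\item There is an $\ep>0$ such that, on every $Z_x$, the spectrum of $\Delta$ on $\ell$-forms misses $(0,\ep)$.
\item $F$ is Riemannian, and the leafwise flat structure of $E$ extends to a connection whose curvature vanishes on contraction with $TF$.
\end{enumerate}
Then $P$ is transversely continuous, and
$$\sigma(F,E)=\int_F\cL(TF)(\ch E^+-\ch E^-).$$
\end{theorem}

Condition (2) holds for globally flat bundles, and for bundles associated with the normal bundle.

\begin{proof}
Let $\Pi$ be the projection onto the closure of the exact $\ell$-forms. We first show that
$$A=(1+\Delta)^{-1}\Pi(1+\Delta)^{-1}\in\cC_Z.$$
In case (1), $A$ is the restriction of $dd^*\phi(D)$ to $\ell$-forms, where $\phi$ is smooth and even, and $\phi(t)=t^{-2}(1+t^2)^{-2}$ for $t^2\geq\ep$. So $A\in\cK_Z$.

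In case (2), we use an argument of Gong and Rothenberg \cite{GR}. For $x$ near $x_0$, horizontal translation identifies $Z_x$ with $Z_{x_0}$, and parallel transport along the horizontal curves identifies the coefficient bundles. By the hypothesis on the curvature, this identification commutes with $d$. We obtain a fixed complex, with metrics which depend continuously on $x$ in the uniform $C^\infty$ topology.

In this picture $\Pi_x$ is the orthogonal projection onto a fixed closed subspace, so it is norm continuous. The resolvent $(1+\Delta_x)^{-1}$ is norm continuous from $\cH^k$ to $\cH^{k+2}$. The map $\Phi_x$ is norm continuous from $\cH^2$ to $L^2$, and $\Phi_x^*$ is norm continuous from $L^2$ to $\cH^{-2}$. So $A\in\cC_Z$, by Proposition \ref{riem}(1).

Since $\Pi$ commutes with $\Delta$, and $(1+\Delta)^{-2}\cC_Z$ is dense in $\cC_Z$, the projection $\Pi$ is a multiplier of $\cC_Z$. Write $1_\ell$, $1_{<\ell}$ and $1_{>\ell}$ for the projections onto the indicated degrees. Then
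$$P=(1+\Delta)^{-1}(1_\ell-\Pi-\tau\Pi\tau)\in\cC_Z.$$
The multiplier $\mathsf g=1_{<\ell}+\Pi-\tau\Pi\tau-1_{>\ell}$ commutes with $D$, anticommutes with $\tau$, and satisfies $\mathsf g^2=1-P$. So $S_\theta=\tau e^{i\theta\mathsf g}$ is a self-adjoint involution which anticommutes with $D$, and $(D\pm S_\theta)^2=\Delta+1$.

Now $S_0=\tau$, while $S_\pi$ equals $\tau$ on $\Im P$ and $-\tau$ on its complement. Therefore, in $K_0(\cC_Z)$,
$$2\Ind D=\sig(S_0)+\sig(S_\pi)=2([\pi_+]-[\pi_-]).$$
Apply $\ch$ and Theorem \ref{index}.
\end{proof}

\section{Consequences for the Novikov conjecture}

The algebra $\mathfrak R(F)$ contains the Chern classes of every leafwise flat complex bundle $V$. Indeed, $V\oplus\overline V{}^*$ has a parallel Hermitian form, with both definite parts isomorphic to $V$. In particular, $\mathfrak R(F)$ contains the Pontrjagin classes of the normal bundle, and these are preserved by $f$. So $\LL(TF)$ may be replaced by $\LL(TM)$ in Theorem \ref{top}.

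When $F$ is transversely oriented, integration over $T$ is a closed invariant current. Theorem \ref{top} then gives the following form of the Baum-Connes Novikov conjecture, which is close to the results of \cite{C86}.

\begin{corollary}
Suppose in addition that $F$ and $F'$ are transversely oriented, and that $f$ preserves these orientations. Then for every $x\in\mathfrak R(F')$,
$$\int_M\LL(TF)\,f^*x=\int_{M'}\LL(TF')\,x.$$
\end{corollary}

The corresponding statement in \cite[\S11]{BH11} assumes that the foliation is Riemannian, that parallel transport in $E$ is bounded, and that $\sigma(F,E)$ is given by the index formula. The same three assumptions can be dropped from the foliated Lusztig construction given there.

\begin{corollary}
Let $N_0$ be a closed oriented manifold whose fundamental group $\Gamma$ acts by diffeomorphisms on a closed manifold $K$. Let $E_0\to K$ be an equivariant bundle with an invariant non-degenerate Hermitian form. Let $F$ be the horizontal foliation of $\widetilde N_0\times_\Gamma K$, and $E=\widetilde N_0\times_\Gamma E_0$. For every polynomial $x$ in the Chern classes of $E^+$ and $E^-$, the Haefliger class $\int_F\LL(TN_0)\,x$ is an oriented homotopy invariant of $N_0$. So is the value of this integral on every closed $\Gamma$-invariant current on $K$.
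\end{corollary}

\begin{proof}
The homotopy groupoid $(\widetilde N_0\times\widetilde N_0\times K)/\Gamma$ is Hausdorff, and $TF$ is the pull-back of $TN_0$. An oriented homotopy equivalence of the bases induces an oriented leafwise homotopy equivalence. Apply Theorem \ref{top}.
\end{proof}

\end{document}
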